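\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Hu}{\mathbf{H}_{u}}
\newcommand{\Hinf}{\mathbf{H}_{u}^{\infty}}
\newcommand{\kt}{\widetilde{k}_{0}}
\newcommand{\et}{\widetilde{e}}

\begin{document}

\title[Invariant operators and averaging]{A short proof of the invariance
criterion for truncated multiplication operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a completely nonunitary contraction whose two defect indices
equal $1$. Bercovici and Timotin, extending a theorem of Sarason, identified
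the $A$-invariant operators with the bounded compressions of multiplication
operators that have square integrable symbols and act on the space of the
minimal unitary dilation of $A$. We give a short proof of their theorem. The
given operator is first averaged over the powers of the dilation, and its
symbol is then read off from a single telescoping identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a contraction on a Hilbert space $\mathcal{H}$, with minimal
unitary dilation $U$. If $x\in\mathcal{H}$ and $\|Ax\|=\|x\|$, then $Ax=Ux$.
Consequently, the compression $T$ to $\mathcal{H}$ of an operator commuting
with $U$ satisfies $\langle TAx,Ax\rangle=\langle Tx,x\rangle$ for all such
$x$. Operators with this property are called $A$-invariant, and one may ask
whether they all arise by compression. For the unilateral shift they do, by
the Brown--Halmos description of Toeplitz operators \cite{BH}. For
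contractions of class $C_{00}$ with defect indices $1$, Sarason
\cite[Theorems 4.1 and 8.1]{Sar} obtained an affirmative answer by admitting
unbounded multiplication operators, which cannot be avoided in general
\cite{BCFMT}. Khan and Timotin \cite{KT} extended his result to finite defect
indices, still in the class $C_{00}$. Bercovici and Timotin
\cite[Theorem 3.3]{BT} kept the defect indices equal to $1$ and allowed $A$
to be any completely nonunitary contraction. Their theorem is the subject of
this note.

The difficulty lies in producing a symbol for an invariant operator $T$.
Sarason's method is to iterate a formula for $T-ATA^{*}$, which leaves the
remainder $A^{n}TA^{*n}$. This remainder tends to zero in the $C_{00}$ case,
but not in general. The proof in \cite{BT} deals with it in several stages. A
partial symbol is shown to define a bounded operator, and $A^{n}TA^{*n}$ is
shown to have a weak limit $T'$. Next, $T'$ is lifted to each member of an
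increasing sequence of model spaces, the liftings are checked to be compatible
and are assembled into one operator, and the block structure of that operator
is determined.

We observe that all of these stages can be omitted if one begins by averaging
$T$ itself. For \emph{any} bounded $T$, a Banach limit of the operators
$U^{n}TP_{\mathcal{H}}U^{*n}$ commutes with $U$, and is therefore a
multiplication operator. Applying the same Banach limit to Sarason's iterated
formula replaces the remainder by this multiplication operator, and the
theorem follows. The only convergence to be checked is that of a Fourier
series in $L^{2}$.

The ingredients are classical. The telescoping sum is Sarason's, and it
appears in \cite{KT} and \cite{BT} as well. The construction of invariant
forms by Banach limits goes back to Sz.-Nagy \cite{SzN}, and it is a familiar
tool in the theory of generalized Toeplitz operators; see \cite{Ker}. The
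homogeneous equation $T'=AT'A^{*}$ was solved for arbitrary contractions by
Douglas \cite{Dou}; see also Pt\'ak and Vrbov\'a \cite{PV}. We use none of the
results of these papers. For the easy implications of the theorem we argue
essentially as in \cite{Sar,BT}. What is new here is the shorter route to the
symbol.

Section \ref{sec:prelim} recalls the functional model and verifies the few
properties of it that we need. The theorem is stated and proved in Section
\ref{sec:main}. In Section \ref{sec:symbol} we note that the additional
information obtained during the original proof follows from ours as well.

\section{Preliminaries}\label{sec:prelim}

Our notation is that of \cite{BT}. The spaces $L^{p}$ and $H^{p}$ are taken
with respect to normalized arclength $m$ on the unit circle, $\chi$ is the
coordinate function, and $v\otimes w$ is the operator
$x\mapsto\langle x,w\rangle v$. Throughout, $u\in H^{\infty}$ satisfies
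$\|u\|_{\infty}\le1$ and $|u(0)|<1$. We write $\Delta=(1-|u|^{2})^{1/2}$ and
$\sigma=\{\Delta\ne0\}$, so that $(\Delta L^{2})^{-}$ consists of the
functions in $L^{2}$ that vanish off $\sigma$. Set
\[
\bK=L^{2}\oplus(\Delta L^{2})^{-},\quad
\bK_{+}=H^{2}\oplus(\Delta L^{2})^{-},\quad
\bG=\{uf\oplus\Delta f:f\in H^{2}\},
\]
and $\Hu=\bK_{+}\ominus\bG$. The components of a vector $x\in\bK$ are denoted
$x_{1}$ and $x_{2}$. Let $P$ be the orthogonal projection of $\bK$ onto $\Hu$,
let $U$ be multiplication by $\chi$ on $\bK$, and let $S_{u}=PU|\Hu$. Up to
unitary equivalence, the operators $S_{u}$ are all the completely nonunitary
contractions with both defect indices equal to $1$, and $U$ is the minimal
unitary dilation of $S_{u}$ \cite[Chapter VI]{SFBK}.

Since $U\bG\subset\bG$, we have $S_{u}Pz=PUz$ for $z\in\bK_{+}$. Since
$U\bK_{+}\subset\bK_{+}$, this can be iterated to give $S_{u}^{n}Pz=PU^{n}z$.
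In dual form,
\begin{equation}\label{eq:powers}
\langle S_{u}^{*n}x,z\rangle=\langle x,\chi^{n}z\rangle,\quad
x\in\Hu,\ z\in\bK_{+},\ n\ge0.
\end{equation}
In particular, $S_{u}^{*n}=PU^{*n}|\Hu$.

We write $\bK^{\infty}$ for the set of bounded functions in $\bK$, and
$\Hinf=\Hu\cap\bK^{\infty}$. Consider the vectors
\[
e=1\oplus0,\quad\et=u\oplus\Delta,\quad k_{0}=Pe,\quad
\kt=P(\overline{\chi}\,\et\,).
\]
Both $e$ and $\et$ have pointwise norm $1$, and the vectors
\begin{equation}\label{eq:basis}
\chi^{j}e\quad(j<0),\qquad\chi^{j}\et\quad(j\ge0)
\end{equation}
form an orthonormal basis of $\bK\ominus\Hu=(\bK\ominus\bK_{+})\oplus\bG$.

\begin{lem}\label{lem:model}
With the above notation\emph{:}
\begin{enumerate}
\item[\rm(1)] $\Hinf$ is dense in $\Hu$ and contains $k_{0}$ and $\kt$.
\item[\rm(2)] $\Hu\ominus\mathbb{C}\kt=\Hu\cap U^{*}\Hu=\ker(I-S_{u}^{*}S_{u})$
and $\Hu\ominus\mathbb{C}k_{0}=\Hu\cap U\Hu$.
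\end{enumerate}
\end{lem}

\begin{proof}
The vectors $\chi^{n}e$ and $\chi^{n}\et$, $n\in\mathbb{Z}$, span a dense
linear manifold in $\bK$. Let $z$ be one of them. Because $u$ is analytic,
$\chi^{i}e\perp\chi^{j}\et$ for $i<j$, so $z$ is orthogonal to all but
finitely many of the bounded functions \eqref{eq:basis}. Thus $z-Pz$ is
bounded, hence so is $Pz$, and (1) follows.

If $x\in\Hu$, then $Ux$ is orthogonal to all the vectors \eqref{eq:basis}
except perhaps $\et$, and $\langle Ux,\et\,\rangle=\langle x,\kt\rangle$.
Likewise, $U^{*}x$ is orthogonal to all of them except perhaps
$\overline{\chi}e$, and
$\langle U^{*}x,\overline{\chi}e\rangle=\langle x,k_{0}\rangle$. Finally,
$x\in\ker(I-S_{u}^{*}S_{u})$ means that $\|PUx\|=\|Ux\|$, that is,
$Ux\in\Hu$. This proves (2).
\end{proof}

By a \emph{symbol} we mean a matrix function
\[
F=\begin{bmatrix}a&b\\c&d\end{bmatrix},\quad a,b,c,d\in L^{2}.
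\]
It acts by multiplication, giving a linear map $M_{F}:\bK^{\infty}\to\bK$ that
commutes with $U$. The values of $b$, $c$, and $d$ off $\sigma$ are
disregarded, and we take them to be zero.

\begin{defn}
An operator $T\in\mathcal{B}(\Hu)$ is a \emph{truncated multiplication
operator} with symbol $F$ if $Tx=PM_{F}x$ for all $x\in\Hinf$. These operators
form the class $\mathcal{T}_{u}$.
\end{defn}

Two standard facts will be used. First, if $X\in\mathcal{B}(\bK)$ commutes
with $U$, then $X|\bK^{\infty}=M_{G}$ for some symbol $G$. Indeed, $X$
commutes with multiplication by trigonometric polynomials and hence, by weak*
density, with multiplication by all functions in $L^{\infty}$. So we can take
$X(1\oplus0)$ and $X(0\oplus1_{\sigma})$ as the columns of $G$.

Second, there exists a \emph{Banach limit} \cite[Section III.7]{Con}. This is
a linear functional $\LIM$ of norm $1$ on the bounded complex sequences that
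extends the ordinary limit and satisfies
$\LIM_{n}\alpha_{n+1}=\LIM_{n}\alpha_{n}$.

\section{Characterization of truncated multiplication operators by
averaging}\label{sec:main}

We begin with the notion of invariance, in its polarized form, and with an
elementary observation.

\begin{defn}
Given a contraction $A\in\mathcal{B}(\mathcal{H})$, we call
$T\in\mathcal{B}(\mathcal{H})$ \emph{$A$-invariant} if
$\langle TAx,Ay\rangle=\langle Tx,y\rangle$ whenever $x,y\in\ker(I-A^{*}A)$.
\end{defn}

\begin{lem}\label{lem:ranktwo}
Let $D\in\mathcal{B}(\mathcal{H})$ and $k\in\mathcal{H}$. Then
$\langle Dx,y\rangle=0$ for all $x,y\perp k$ if and only if
$D=v\otimes k+k\otimes w$ for some $v,w\in\mathcal{H}$.
\end{lem}

\begin{proof}
The orthogonal projection $Q$ onto $\mathbb{C}k$ is a multiple of
$k\otimes k$. If $(I-Q)D(I-Q)=0$, then $D=DQ+QD(I-Q)$ has the stated form. The
converse is clear.
\end{proof}

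Here is the theorem of Bercovici and Timotin.

\begin{thm}\label{thm:main}
For $T\in\mathcal{B}(\Hu)$, the following are equivalent\emph{:}
\begin{enumerate}
\item[\rm(1)] $T\in\mathcal{T}_{u}$.
\item[\rm(2)] $T$ is $S_{u}$-invariant.
\item[\rm(3)] $T-S_{u}TS_{u}^{*}=v\otimes k_{0}+k_{0}\otimes w$ for some
$v,w\in\Hu$.
\item[\rm(4)]
$T-S_{u}^{*}TS_{u}=\widetilde{v}\otimes\kt+\kt\otimes\widetilde{w}$ for some
$\widetilde{v},\widetilde{w}\in\Hu$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:model}(2), $S_{u}$ agrees with $U$ on
$\Hu\ominus\mathbb{C}\kt$ and maps this space onto
$\Hu\ominus\mathbb{C}k_{0}$, where $S_{u}^{*}$ is its inverse. Condition (2)
says that the sesquilinear form of $T-S_{u}^{*}TS_{u}$ vanishes on the first
space or, equivalently, that the form of $T-S_{u}TS_{u}^{*}$ vanishes on the
second. By Lemma \ref{lem:ranktwo}, conditions (2), (3), and (4) are
equivalent.

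Assume that $T$ has a symbol $F$. If $x,y\in\Hinf$ are orthogonal to $\kt$,
then $Ux,Uy\in\Hinf$ and
\[
\langle TS_{u}x,S_{u}y\rangle=\langle M_{F}Ux,Uy\rangle
=\langle M_{F}x,y\rangle=\langle Tx,y\rangle.
\]
Such vectors are dense in $\Hu\ominus\mathbb{C}\kt$, because the projection of
$\Hu$ onto that space preserves $\Hinf$, by Lemma \ref{lem:model}(1). Thus (1)
implies (2).

It remains to deduce (1) from (3). Define $X\in\mathcal{B}(\bK)$, with
$\|X\|\le\|T\|$, by
\begin{equation}\label{eq:X}
\langle Xx,y\rangle=\LIM_{n}\,\langle TPU^{*n}x,PU^{*n}y\rangle,\quad
x,y\in\bK.
\end{equation}
Replacing $x,y$ by $U^{*}x,U^{*}y$ only shifts the sequence on the right. So
$UXU^{*}=X$, and therefore $X|\bK^{\infty}=M_{G}$ for some symbol $G$.

Now fix $x,y\in\Hinf$. Evaluating (3) on the pair $S_{u}^{*j}x,S_{u}^{*j}y$
and using \eqref{eq:powers} with $z=e,v,w$, we obtain
\[
\langle TS_{u}^{*j}x,S_{u}^{*j}y\rangle
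-\langle TS_{u}^{*(j+1)}x,S_{u}^{*(j+1)}y\rangle
=\langle x,\chi^{j}e\rangle\langle\chi^{j}v,y\rangle
+\langle x,\chi^{j}w\rangle\langle\chi^{j}e,y\rangle.
\]
The numbers $\langle x,\chi^{j}e\rangle$ and $\langle y,\chi^{j}e\rangle$ are
the Fourier coefficients of $x_{1},y_{1}\in H^{2}$. Let $p_{n}$ and $q_{n}$ be
the partial sums of these two Fourier series over $0\le j<n$. Summing over the
same range gives
\begin{equation}\label{eq:telescope}
\langle Tx,y\rangle=\langle TS_{u}^{*n}x,S_{u}^{*n}y\rangle
+\langle p_{n}v,y\rangle+\langle x,q_{n}w\rangle.
\end{equation}
We have $p_{n}\to x_{1}$ in $L^{2}$, and
$v_{1}\overline{y_{1}}+v_{2}\overline{y_{2}}\in L^{2}$ because $y$ is bounded.
Hence $\langle p_{n}v,y\rangle\to\langle x_{1}v,y\rangle$, and symmetrically
$\langle x,q_{n}w\rangle\to\langle x,y_{1}w\rangle$. Apply $\LIM$ to
\eqref{eq:telescope}, recalling that $S_{u}^{*n}=PU^{*n}|\Hu$. The result is
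\[
\langle Tx,y\rangle
=\langle M_{G}x,y\rangle+\langle x_{1}v,y\rangle+\langle x,y_{1}w\rangle
=\langle M_{F}x,y\rangle,
\]
where
\begin{equation}\label{eq:F}
F=G+\begin{bmatrix}v_{1}+\overline{w_{1}}&\overline{w_{2}}\\v_{2}&0\end{bmatrix}.
\end{equation}
The symbol $F$ does not depend on $x$ or $y$. Since $\Hinf$ is dense in $\Hu$,
we conclude that $Tx=PM_{F}x$ for every $x\in\Hinf$, which is (1).
\end{proof}

\begin{rem}
The Banach limit is only a convenience. Regard $TP$ as an operator on $\bK$,
and put $Y_{N}=N^{-1}\sum_{n=0}^{N-1}U^{n}TPU^{*n}$. These operators have norm
at most $\|T\|$, so a subsequence converges in the weak operator topology. Its
limit commutes with $U$ because $\|UY_{N}U^{*}-Y_{N}\|\le2\|T\|/N$. One may
take this limit as $X$, and pass to the limit in the Ces\`aro means of
\eqref{eq:telescope} along the same subsequence.
\end{rem}

\section{The form of the symbol}\label{sec:symbol}

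The following facts are steps in the proof given in \cite{BT}; see also
\cite[Proposition 4.1]{BT}. They were not needed above, and they can now be
obtained as consequences.

\begin{prop}
If $T$ satisfies condition \emph{(3)} of Theorem \emph{\ref{thm:main}}, then
it has a symbol
\[
\begin{bmatrix}v_{1}+\overline{w_{1}}&\overline{w_{2}}\\v_{2}&d\end{bmatrix}
\]
with $\|d\|_{\infty}\le\|T\|$. Moreover, $S_{u}^{n}TS_{u}^{*n}$ converges in
the weak operator topology to the truncated multiplication operator with
symbol $\operatorname{diag}(0,d)$.
\end{prop}

\begin{proof}
Since $PU^{*n}(\chi^{j}e)=0$ for $n>j$, formula \eqref{eq:X} shows that $X$
and $X^{*}$ vanish on $L^{2}\oplus\{0\}$. Thus $G=\operatorname{diag}(0,d)$,
with $\|d\|_{\infty}=\|X\|\le\|T\|$, and the first assertion follows from
\eqref{eq:F}. For $x,y\in\Hinf$, the sequence
$\langle S_{u}^{n}TS_{u}^{*n}x,y\rangle$ converges by \eqref{eq:telescope},
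and its limit is $\langle Xx,y\rangle$ by \eqref{eq:X}. The bound
$\|S_{u}^{n}TS_{u}^{*n}\|\le\|T\|$ extends this to all $x,y\in\Hu$.
\end{proof}

When $u$ is inner, the second component of $\bK$ is trivial. In that case
$X=0$, and \eqref{eq:F} reduces to Sarason's symbol $v_{1}+\overline{w_{1}}$.

\end{document}
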